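\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}

\title{Layered Scrambling, a Bernstein Inequality for Nets, and Applications to Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a randomization of digital sequences that keeps their net structure and satisfies a Bernstein inequality with constants independent of the dimension. It yields a single random sequence in $[0,1)^{\N}$ all of whose finite-dimensional projections are low-discrepancy sequences, and whose star-discrepancy is, with high probability, at most
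$C\sqrt{d/N}\,N^{-c/\log(d+1)}$ for all $N$ and $d$ simultaneously. Randomized nets with both asymptotic and pre-asymptotic guarantees were asked for by Gnewuch, Pasing and Wei\ss. In a wide range of $N$, the factor by which we improve on Monte Carlo is optimal up to the value of $c$. We also show that the classical candidates, Owen-scrambled Sobol' and Faure nets, violate the bound $C\sqrt{d/N}$.
\end{abstract}

\section{Introduction}

Owen's nested scrambling \cite{Owe95} has been the standard randomization of digital nets for thirty years. It leaves the net property intact, and its variance is known exactly \cite{Owe97}. Discrepancy bounds in high dimension need much more than a variance, namely tail estimates that survive a union bound over exponentially many boxes. We show in this paper that the required estimates are false for the classical scrambled nets, and we introduce a randomization, \textbf{layered scrambling}, for which they hold.

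Our first main result is the following \textbf{Bernstein inequality}. If $P$ is a block of $N=16^m$ points of the layered sequence and $A$ is a difference of two nested boxes anchored in $0$, then with probability at least $1-8e^{-u}$
$$
\bigl|\,|P\cap A|-N\lambda_d(A)\bigr|\le C\Bigl(\sqrt{N\lambda_d(A)\,u}+N^{13/32}\sqrt u+N^{5/16}u\Bigr),
$$
see Theorem~\ref{thm:bernstein}. Here $\lambda_d$ is the Lebesgue measure, and points are counted with multiplicity. Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line. We now recall some notions and then turn to the consequences of this inequality.

\paragraph{Discrepancy.} The \textbf{star-discrepancy} of an $N$-point set $P\subset[0,1)^d$ is
$$
D_N^*(P):=\sup_{x\in[0,1]^d}\Bigl|\frac{|P\cap[0,x)|}{N}-\lambda_d([0,x))\Bigr|.
$$
Heinrich, Novak, Wasilkowski and Wo\'zniakowski \cite{HNWW01} proved the existence of sets with
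\begin{equation}\label{eq:hnww}
D_N^*(P)\le C\sqrt{d/N}.
\end{equation}
Explicit constants were obtained in \cite{Ais11,GH21,GPW21,Suz26a}. We use the following form of the result.

\begin{theorem}[\cite{GPW21}, Theorem 3.5 for independent points]\label{thm:mc}
Let $P$ consist of $M$ independent uniform points in $[0,1)^d$, $d\ge2$, and let $u>0$. Then $M D_M^*(P)\le3\sqrt{M(d+u)}$ with probability at least $1-e^{-u}$.
\end{theorem}

The order $\sqrt{d/N}$ is exact for Monte Carlo points and for Latin hypercube samples \cite{Doe14,DDG18}. Dick \cite{Dic26} showed that the exponent $1/2$ of $N$ cannot be increased for any point set, even at the price of a higher power of $d$.

A finite set $\Gamma\subset[0,1]^d$ is a \textbf{$\delta$-cover} if for every $y\in[0,1]^d$ there are $x,z\in\Gamma\cup\{0\}$ with $x\le y\le z$ and $\lambda_d([0,z])-\lambda_d([0,x])\le\delta$.

\begin{lemma}[\cite{GPW21}, Theorem 2.5 and Lemma 1.3]\label{lem:cover}
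For every $k\in\N$ there is a $2^{-k}$-cover $\Gamma_k$ with $|\Gamma_k|\le2^{d(k+4)}$. Restricting the supremum in the definition of $D_N^*(P)$ to $x\in\Gamma_k$ lowers it by at most $2^{-k}$.
\end{lemma}

\paragraph{Nets.} A set of $b^m$ points is a \textbf{$(t,m,d)$-net in base $b$} if every box
$\prod_j[a_jb^{-k_j},(a_j+1)b^{-k_j})\subset[0,1)^d$ with integers $a_j,k_j\ge0$ and $\sum_jk_j\le m-t$ contains exactly $b^{m-\sum_jk_j}$ of them. A sequence is a \textbf{$(t,d)$-sequence} if for all $a\ge0$ and $m\ge t$ the points with index in $[ab^m,(a+1)b^m)$ form such a net. Every $(t,d)$-sequence satisfies
\begin{equation}\label{eq:lds}
D_N^*=O\bigl(N^{-1}(\log N)^d\bigr),
\end{equation}
with a constant depending on $b$, $t$ and $d$ \cite[Theorem 4.17]{Nie92}. This is far better than \eqref{eq:hnww} for very large $N$, but it says nothing before $N$ is exponential in $d$.

Gnewuch, Pasing and Wei\ss\ \cite[Section 4]{GPW21} therefore asked for a structure-preserving randomization of low-discrepancy points that also satisfies \eqref{eq:hnww} with high probability. They stressed extensibility in $N$, and they proposed to reach this goal through $\gamma$-negative dependence.

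The following was known. Scrambled $(0,m,d)$-nets are pairwise negatively dependent \cite{WLD21}, and for dependence of higher order $\gamma$ must grow with $d$ \cite{DG21}. Aistleitner \cite{Ais13} obtained \eqref{eq:hnww} for all $N$ and $d$ from one infinite matrix, made of independent entries followed by Halton entries; see also \cite{Loe14}. This combines the two bounds by switching from one construction to the other, and the points have no net structure in the pre-asymptotic range. Bansal and Jiang \cite{BJ25} use vector balancing to produce random sets with sub-Gaussian errors and small discrepancy in fixed dimension. These sets are not nets. Other ways of reducing the randomness behind \eqref{eq:hnww} are studied in \cite{DD26,Suz26b}.

\paragraph{Results.} We construct one random sequence $X=(X_n)_{n\ge0}$ of uniformly distributed points in $[0,1)^{\N}$ with the following three properties. We write $X^{[d]}$ for its projection onto the first $d$ coordinates.

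\begin{itemize}
\item[(a)] Almost surely, the projection of $X$ onto any finite set $J$ of coordinates is a $(t_J,|J|)$-sequence in base $16$ with $t_J\le C\sum_{j\in J}\log(j+1)$ (Proposition~\ref{prop:net}). Thus \eqref{eq:lds} holds, and any fixed number of the first $d$ coordinates is jointly stratified once $N$ exceeds a fixed power of $d$.
\item[(b)] For every square-integrable integrand, the variance is at most a constant times the Monte Carlo variance (Theorem~\ref{thm:var}).
\item[(c)] For every $\tau\ge1$, with probability at least $1-e^{-\tau}$,
$$
D_N^*(X^{[d]})\le C\,\frac{\sqrt d+\tau}{\sqrt N}\;N^{-c/\log(d+1)}\qquad\text{for all }N,d\in\N
$$
(Theorem~\ref{thm:main}).
\end{itemize}

The bound in (c) has smaller order than the discrepancy of Monte Carlo points as soon as $N$ is superpolynomial in $d$. For $C(\log d)^2\le\log N\le\sqrt d$ no point set does better, apart from the value of $c$ (Remark~\ref{rem:optimal}). In fixed dimension the construction can be arranged to have $t=0$ (Remark~\ref{rem:t0}).

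A new randomization is needed for this. Scrambled Sobol' nets of size polynomial in $d$ have discrepancy bounded away from zero (Proposition~\ref{prop:lower}). Less obviously, Owen-scrambled Faure nets miss \eqref{eq:hnww} by a factor superpolynomial in $d$ (Theorem~\ref{thm:faure}).

We reach the goal of \cite{GPW21} by a different route than the one proposed there. We do not prove that $X$ is $\gamma$-negatively dependent; the Bernstein inequality takes the place of that property. We also make no attempt to compete with the numerical constants of \cite{GPW21}.

The construction combines familiar ingredients: polynomial Halton sequences \cite{Tez93}, scrambling in mixed bases \cite{OP24}, and digit interlacing. Letting one component of a code vary freely with another is a device from coding theory \cite{Phe84}. The small influence of the less significant digits also underlies alphabet reduction for pseudorandom generators \cite{GKM18}. The chaining argument follows \cite{Ais11}.

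\section{Layered Scrambling}

An Owen-scrambled net of $N$ points depends essentially on few random permutations, each of which moves many points. Our net will instead be a union of $N^{3/4}$ small pieces that are conditionally independent. We first give the construction, then bound its variance, and finally prove the Bernstein inequality.

\subsection{Construction and Net Property}

Let $\pi_1,\pi_2,\dots$ be the irreducible polynomials in $\F_2[z]$, in order of non-decreasing degree, and put
$$
p_j:=\pi_j^8,\qquad e_j:=\deg p_j,\qquad Q_j:=2^{e_j}.
$$
The number of irreducible polynomials of degree at most $n$ lies between $2^n/n$ and $2^n$. Hence
\begin{equation}\label{eq:sizes}
Q_j\ge j^8,\qquad 8\le e_j\le C\log(j+1),\qquad \sum_jQ_j^{-1}\le\frac1{127}.
\end{equation}
For $\br\in\N_0^d$ write $\be\cdot\br:=\sum_je_jr_j$. Unique factorization gives
$\sum_{\br}2^{-\be\cdot\br/4}\le\sum_{h\ne0}4^{-\deg h}=2$, where $h$ runs over $\F_2[z]$. Therefore
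\begin{equation}\label{eq:zeta}
\sum_{\be\cdot\br>m}2^{-\beta\,\be\cdot\br}\le2^{1-(\beta-1/4)m}\qquad\text{for all }\beta\ge\tfrac14 .
\end{equation}
This estimate does not depend on $d$.

Let $\mathcal A_j$ be the additive group of polynomials of degree less than $e_j$. We identify it with $\{0,\dots,Q_j-1\}$ by reading coefficients as binary digits. The elements of $\Omega_j:=\mathcal A_j^{\N}$ are called \textbf{words}, and $\Omega_j$ carries the uniform measure. A \textbf{cylinder} of length $r$ is the set of words with $r$ prescribed initial digits.

For $h\in\F_2[z]$ let $\phi_j(h)\in\Omega_j$ be the sequence of digits in the $p_j$-adic expansion of $h$. The words of two polynomials share their first $r$ digits exactly when the polynomials are congruent modulo $p_j^r$. An \textbf{$m$-block} is a coset of $\{h:\deg h<m\}$. By the Chinese remainder theorem, if $\be\cdot\br\le m$, then
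\begin{equation}\label{eq:crt}
\begin{gathered}
\text{each choice of the first $r_j$ digits of $\phi_j(h)$, $j\le d$,}\\
\text{occurs for exactly $2^{m-\be\cdot\br}$ elements $h$ of an $m$-block.}
\end{gathered}
\end{equation}

A \textbf{scrambling} of $\Omega_j$ applies to each digit a permutation that depends on the preceding digits. It maps cylinders onto cylinders of the same length, so \eqref{eq:crt} remains true after scrambling. A scrambling is \textbf{uniform} if all its permutations are independent and uniformly distributed.

\begin{definition}
Distribute the binary digits $n_0,n_1,\dots$ of $n\in\N_0$ over four polynomials
$$
h_\ell=h_\ell(n):=\sum_{i\ge0}n_{4i+\ell-1}z^i,\qquad \ell=1,2,3,4 .
$$
Choose independent uniform scramblings $T_j$ and $S_{j,\ell,\kappa}$ of $\Omega_j$, for all $j\in\N$, all $\ell\le4$ and all \textbf{keys} $\kappa\in\F_2[z]^{\ell-1}$. The \textbf{$\ell$-th layer} of coordinate $j$ of the $n$-th point is
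$$
y_j^{\ell}:=S_{j,\ell,(h_1,\dots,h_{\ell-1})}\,\phi_j(h_\ell).
$$
Interlace the layers digit by digit, starting with the fourth,
$$
w_j:=\bigl(y^4_{j,1},\,y^3_{j,1},\,y^2_{j,1},\,y^1_{j,1},\,y^4_{j,2},\,y^3_{j,2},\dots\bigr),
$$
and put $X_{n,j}:=\sum_{k\ge1}(T_jw_j)_k\,Q_j^{-k}$. We call $X=(X_n)_{n\ge0}$ the \textbf{layered sequence}.
\end{definition}

The order of the interlacing matters. The fourth layer has the most independent randomness, and it supplies the most significant digits.

Each word $w_j$ is uniformly distributed, independently over $j$. So each $X_n$ is uniformly distributed, even for fixed $T_j$. We ignore the null event that some $T_jw_j$ is eventually equal to $Q_j-1$.

Let $P_{a,m}$ denote the points $X_n^{[d]}$ with $a16^m\le n<(a+1)16^m$. For these indices, $(h_1,\dots,h_4)$ runs through a product $H_1\times\dots\times H_4$ of $m$-blocks.

\begin{proposition}\label{prop:net}
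If $\be\cdot\br\le m$, then every box $\prod_{j\le d}[a_j16^{-e_jr_j},(a_j+1)16^{-e_jr_j})$ in $[0,1)^d$ with integers $a_j$ contains exactly $16^{m-\be\cdot\br}$ points of $P_{a,m}$. Consequently, the projection of $X$ onto a finite set $J$ of coordinates is a $(t_J,|J|)$-sequence in base $16$ with $t_J=\sum_{j\in J}(e_j-1)$.
\end{proposition}

\begin{proof}
The box prescribes the first $4r_j$ digits of $T_jw_j$. This is the same as prescribing the first $r_j$ digits of each of the four layers. Once $h_1,\dots,h_{\ell-1}$ are chosen, the scramblings of layer $\ell$ are fixed, and by \eqref{eq:crt} there are $2^{m-\be\cdot\br}$ admissible $h_\ell\in H_\ell$. This proves the first claim. For the second, round each exponent $k_j$, $j\in J$, up to a multiple of $e_j$.
\end{proof}

\subsection{Variance}

\begin{theorem}\label{thm:var}
Let $f\in L_2([0,1)^d)$ have variance $\sigma^2$. The unbiased estimator $\frac1N\sum_{n<N}f(X_n^{[d]})$ has variance at most $8\sigma^2/N$ if $N$ is a power of $16$, and at most $C\sigma^2/N$ in general.
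\end{theorem}

We need two lemmas. On $L_2(\Omega_j)$ let $E_r$ be the conditional expectation given the first $r$ digits, and put $\Delta_0:=E_0$ and $\Delta_r:=E_r-E_{r-1}$. On $\Omega:=\prod_{j\le d}\Omega_j$ we use the tensor products $\Delta_{\br}$. The characters of the group $\Omega$ take the values $\pm1$. A character has \textbf{level} $\br$ if, for each $j$, the last digit of coordinate $j$ on which it depends is the $r_j$-th. Here $r_j=0$ means that it does not depend on coordinate $j$.

The first lemma is Owen's variance formula \cite{Owe97}, stated for mixed bases as in \cite{OP24}.

\begin{lemma}\label{lem:owen}
Let $y_1,\dots,y_M\in\Omega$ and $g\in L_2(\Omega)$, and let $S=(S_1,\dots,S_d)$ consist of independent uniform scramblings. Then $\sum_ig(Sy_i)$ has mean $M\int g$ and variance $\sum_{\br\ne0}G_{\br}\|\Delta_{\br}g\|_2^2$, where $G_{\br}$ is the average of $\bigl(\sum_i\chi(y_i)\bigr)^2$ over the characters $\chi$ of level $\br$.
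\end{lemma}

\begin{proof}
Consider one coordinate and two words $y,y'$ that first differ at position $k\le\infty$. Then $(Sy,Sy')$ is uniformly distributed among such pairs, so
$$
\E\,g(Sy)g'(Sy')=\sum_{r<k}\langle\Delta_rg,\Delta_rg'\rangle-\frac{\langle\Delta_kg,\Delta_kg'\rangle}{Q_j-1},
$$
where the last term is absent for $k=\infty$. The coefficient of $\langle\Delta_rg,\Delta_rg'\rangle$ equals the average of $\chi(y)\chi(y')$ over the characters of level $r$. Take tensor products and sum over all pairs of points.
\end{proof}

\begin{lemma}\label{lem:block}
For an $m$-block $H$ and $\phi:=(\phi_1,\dots,\phi_d)$ we have
$$
\Var\sum_{h\in H}g(S\phi(h))\le2^{m+1}\sum_{\be\cdot\br>m}\|\Delta_{\br}g\|_2^2 .
$$
\end{lemma}

\begin{proof}
If $0<\be\cdot\br\le m$, then $G_{\br}=0$ by \eqref{eq:crt}. If $\be\cdot\br>m$, the elements of $H$ are distinct modulo $\prod_jp_j^{r_j}$. By Parseval's identity, the average of $\bigl(\sum_h\chi(\phi(h))\bigr)^2$ over all characters of level at most $\br$ is then $2^m$. By \eqref{eq:sizes}, the characters of level exactly $\br$ form a proportion at least $\prod_j(1-Q_j^{-1})\ge\frac12$ of these. Hence $G_{\br}\le2^{m+1}$.
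\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Consider a block $P_{a,m}$ and put $N=16^m$. Condition on the scramblings $S_{j,\ell,\kappa}$ and apply Lemma~\ref{lem:owen} to the $T_j$ and the interlaced words $w(n)=(w_1,\dots,w_d)$. The conditional mean is $N\int f$. It therefore suffices to show that $\E G_{\bk}\le8N$ for every level $\bk\ne0$.

A character $\chi$ of the interlaced word is a product of characters $\chi_\ell$ of the four layers. Let $\mu$ be the largest index with $\chi_\mu\ne1$. Given the layers before $\mu$, we have
$$
\sum_n\chi(w(n))=2^{m(4-\mu)}\sum_\kappa\pm\sum_{h\in H_\mu}\chi_\mu(S_{\mu,\kappa}\phi(h)),
$$
where $S_{\mu,\kappa}:=(S_{j,\mu,\kappa})_{j\le d}$. The $2^{m(\mu-1)}$ terms of the outer sum are independent and centered. By Lemma~\ref{lem:block}, the second moment is at most $2N\cdot2^{m(4-\mu)}$, and it vanishes unless the level $\br$ of $\chi_\mu$ satisfies $\be\cdot\br>m$.

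Now let $\chi$ be uniformly distributed among the characters of level $\bk$. Let $r_j^\mu$ be the number of digits of layer $\mu$ among the first $k_j$ digits of $w_j$. The index $\mu$ contributes only if $\be\cdot\br^\mu>m$. In that case each layer $\ell>\mu$ also has at least $r_j^\mu$ digits among the first $k_j$. On each of these digits $\chi$ is trivial with probability at most $1/Q_j$, independently. So all $\chi_\ell$ with $\ell>\mu$ are trivial with probability at most $2^{-m(4-\mu)}$. Summing over the four values of $\mu$ gives $\E G_{\bk}\le8N$.

For general $N$, split $\{0,\dots,N-1\}$ into at most $15$ blocks of each size $16^m\le N$ and add the standard deviations.
\end{proof}

\subsection{The Bernstein Inequality}

\begin{theorem}\label{thm:bernstein}
Let $N=16^m$ and $\eta:=2^{-m/e_d}$, and let $A=[0,x')\setminus[0,x)$ with $x\le x'$ in $[0,1]^d$. For every $a\ge0$ and $u>0$, with probability at least $1-8e^{-u}$,
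$$
\bigl|\,|P_{a,m}\cap A|-N\lambda_d(A)\bigr|
\le C\Bigl(\sqrt{N\min\{\lambda_d(A),\eta\}\,u}+2^{13m/8}\sqrt u+2^{5m/4}u\Bigr).
$$
\end{theorem}

In this subsection the scramblings $T_j$ are fixed arbitrarily. The next lemma quantifies how little the first three layers influence membership in an interval.

\begin{lemma}\label{lem:influence}
Regard the indicator of $X_{n,j}<x$ as a function of the four layers of coordinate $j$. Fix the layers before $\ell$ and average over the layers after $\ell$. Let $g\colon\Omega_j\to[0,1]$ be the resulting function of layer $\ell$. Then, for $r\ge1$, the function $g$ is constant on all cylinders of length $r-1$ but one, and on that one its oscillation is at most $Q_j^{-(4-\ell)r}$. In particular,
$$
\|\Delta_rg\|_\infty\le Q_j^{-(4-\ell)r}\qquad\text{and}\qquad\|\Delta_rg\|_2^2\le\tfrac14Q_j^{-(r-1)} .
$$
\end{lemma}

\begin{proof}
The case $x=1$ is trivial. Otherwise let $\theta$ be the word for which $T_j\theta$ is the $Q_j$-adic expansion of $x$. We take the indicator to be that of the event that $T_jw_j$ precedes $T_j\theta$ lexicographically, which changes it only on the null set that we ignore. It is constant on every cylinder that does not contain $\theta$.

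Let $y,y'$ be two values of layer $\ell$ that share their first $r-1$ digits. For any values of the later layers, the two interlaced words agree before the position of the $r$-th digit of layer $\ell$. So the indicators agree, unless this common initial segment is an initial segment of $\theta$. That determines the first $r-1$ digits of $y$. It also determines the first $r$ digits of each of the $4-\ell$ later layers, an event of probability $Q_j^{-(4-\ell)r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
We reveal the layers one at a time. Let $f$ be the indicator of $A$ as a function on $\Omega^4$, and let $f_\ell$ be its average over the layers after $\ell$. Put
$$
Z_\ell:=2^{m(4-\ell)}\sum_{(h_1,\dots,h_\ell)\in H_1\times\dots\times H_\ell}f_\ell(y^1,\dots,y^\ell).
$$
Then $Z_0=N\lambda_d(A)$ and $Z_4=|P_{a,m}\cap A|$. For a key $\kappa=(h_1,\dots,h_{\ell-1})$ let $g_\kappa:=f_\ell(y^1,\dots,y^{\ell-1},\cdot\,)$. We have
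$$
Z_\ell-Z_{\ell-1}=\sum_\kappa\xi_\kappa,\qquad
\xi_\kappa:=2^{m(4-\ell)}\sum_{h\in H_\ell}\Bigl(g_\kappa(S_{\ell,\kappa}\phi(h))-\int g_\kappa\Bigr).
$$
Given the layers before $\ell$, the $2^{m(\ell-1)}$ variables $\xi_\kappa$ are independent and centered. All variances below are conditional on those layers. We use the classical Bernstein inequality: a sum of independent centered variables, bounded by $B$ and of total variance at most $V$, exceeds $\sqrt{2Vu}+Bu$ in absolute value with probability at most $2e^{-u}$.

\medskip
\noindent\emph{The layers $\ell\le3$.} Suppose first that $A$ is an anchored box. Then $g_\kappa$ is a product of $d$ functions as in Lemma~\ref{lem:influence}. Hence $\|\Delta_{\br}g_\kappa\|_\infty\le2^{-(4-\ell)\be\cdot\br}$, and $\sum_{\br}\Delta_{\br}g_\kappa$ converges uniformly to $g_\kappa$. By \eqref{eq:crt}, the terms with $0<\be\cdot\br\le m$ do not contribute to $\xi_\kappa$. Now \eqref{eq:zeta} and Lemma~\ref{lem:block} give
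\begin{align*}
|\xi_\kappa|&\le2^{m(4-\ell)}\,2^m\,2^{1-(4-\ell-1/4)m}=2^{1+5m/4},\\
\Var\xi_\kappa&\le2^{2m(4-\ell)}\,2^{m+1}\,2^{1-(8-2\ell-1/4)m}=2^{2+5m/4}.
\end{align*}
For a difference of two boxes these bounds grow by factors of at most $2$ and $4$. There are at most $2^{2m}$ keys. Three applications of the classical inequality show that, with probability at least $1-6e^{-u}$,
\begin{equation}\label{eq:three}
|Z_3-Z_0|\le R:=C\bigl(2^{13m/8}\sqrt u+2^{5m/4}u\bigr).
\end{equation}

\noindent\emph{The fourth layer.} Here $g_\kappa$ is an indicator function, so $|\xi_\kappa|\le2^m$. We bound $V:=\sum_\kappa\Var\xi_\kappa$ in two ways. First, Lemma~\ref{lem:block} gives
$$
V\le2^{m+1}\sum_\kappa\int g_\kappa=2Z_3 .
$$

Second, suppose again that $A$ is a box, so that $g_\kappa=\prod_jg_j$. The condition $\be\cdot\br>m$ implies $\sum_jr_j>m/e_d$. Hence
$$
\sum_{\be\cdot\br>m}\|\Delta_{\br}g_\kappa\|_2^2\le\eta\prod_{j\le d}\;\sum_{r\ge0}2^r\|\Delta_rg_j\|_2^2 .
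$$
If $\alpha=\int g_j$, the terms $r=0$ and $r=1$ add up to at most $\alpha^2+2\alpha(1-\alpha)\le1$. By Lemma~\ref{lem:influence}, the terms $r\ge2$ add up to at most $2/Q_j$. So the product is at most $2$ by \eqref{eq:sizes}. Thus $V\le4N\eta$ for a box, and $V\le16N\eta$ for a difference of two boxes.

On the event \eqref{eq:three} we obtain $V\le\min\{16N\eta,\,2N\lambda_d(A)+2R\}$. Since $\sqrt{Ru}\le R+u$, a fourth application of the classical inequality finishes the proof.
\end{proof}

\section{Application to Discrepancy Bounds}

We now derive the discrepancy bound for the layered sequence. Afterwards we compare it with what is possible for arbitrary point sets and for the classical scrambled nets.

\subsection{Bounds for the Layered Sequence}

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that for every $\tau\ge1$, with probability at least $1-e^{-\tau}$, the layered sequence satisfies
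$$
D_N^*(X^{[d]})\le C\,(\sqrt d+\tau)\,N^{-1/2-c/\log(d+1)}\qquad\text{for all }N,d\in\N .
$$
\end{theorem}

The main step is the case of a single block.

\begin{lemma}\label{lem:main}
Let $a,m\ge0$, $d\ge1$, $\tau\ge1$, and put $N=16^m$ and $\eta=2^{-m/e_d}$. With probability at least $1-e^{-\tau}$,
\begin{equation}\label{eq:blockbound}
N D_N^*(P_{a,m})\le C(\sqrt d+\tau)\sqrt N\,\eta^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m\ge1$.

\medskip
\noindent\emph{Case 1: $d\le m2^m$.} We show that \eqref{eq:blockbound} fails with probability at most $e^{-\tau}/2$. Take the covers $\Gamma_1,\dots,\Gamma_{4m}$ from Lemma~\ref{lem:cover} and put $\Gamma_0:=\emptyset$. For $0\le k<4m$ and $y\in\Gamma_{k+1}$ choose $x\in\Gamma_k\cup\{0\}$ with $x\le y$ such that $A_{k,y}:=[0,y)\setminus[0,x)$ has volume at most $2^{-k}$. Every box $[0,y)$ with $y\in\Gamma_{4m}$ is a disjoint union of such sets, with at most one for each $k$.

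Apply Theorem~\ref{thm:bernstein} to each $A_{k,y}$ with $u_k:=\tau+(k+5)(d+1)$. The total probability of failure is at most
$$
\sum_{k\ge0}8\cdot2^{d(k+5)}e^{-u_k}\le8e^{-\tau}\sum_{k\ge0}e^{-(k+5)}<\tfrac12e^{-\tau}.
$$
We have $u_k\le C(k+1)(d+\tau)$ and $\min\{2^{-k},\eta\}\le2^{-k/2}\eta^{1/2}$. Summing over $k$ and using Lemma~\ref{lem:cover}, we get
$$
ND_N^*\le1+C\sqrt{d+\tau}\,\bigl(\sqrt N\eta^{1/4}+m^{3/2}2^{13m/8}\bigr)+Cm^22^{5m/4}(d+\tau).
$$
Since $e_d\ge8$, we have $\sqrt N\eta^{1/4}\ge2^{2m-m/32}$. Moreover $m^22^{5m/4}d\le\sqrt d\,m^{5/2}2^{7m/4}$. So each term is bounded by the right-hand side of \eqref{eq:blockbound}.

\medskip
\noindent\emph{Case 2: $d>m2^m$.} Now $e_d>8m$, so $\eta\ge\frac12$ and we may ignore the factor $\eta^{1/4}$. Split each point into its first $2^m$ coordinates $X_n'$ and its remaining coordinates $X_n''$. These two parts of the sequence are independent. By Case 1, with probability at least $1-e^{-\tau}/2$,
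\begin{equation}\label{eq:first}
ND_N^*\bigl((X_n')_n\bigr)\le C(\sqrt d+\tau)\sqrt N .
\end{equation}

For $j>2^m$ we have $e_j>m$, so the elements of $H_4$ are distinct modulo $p_j$. Fix a key $\kappa\in H_1\times H_2\times H_3$. The leading $Q_j$-adic digits of the $2^m$ points with this key form a uniformly random injective assignment, and these assignments are independent for different pairs $(j,\kappa)$. Hence the array of leading digits of the $X_n''$ has the same law as for independent uniform points, conditioned on an event of probability at least
$$
1-2^{3m}\binom{2^m}{2}\sum_{j>2^m}j^{-8}\ge\frac12 .
$$

Condition on the points $X_n'$. Anchored boxes $B'$ cut out at most $(N+1)^{2^m}$ different index sets $I=\{n:X_n'\in B'\}$. Call an anchored box $B''$ in the remaining coordinates a grid box if its $j$-th side length is a multiple of $1/Q_j$ for each $j$. Membership in a grid box depends only on leading digits. Apply Theorem~\ref{thm:mc} to each set $I$ with
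$$
u:=\tau+2^m\log(N+1)+\log4\le\tau+Cd .
$$
(Passing to a projection does not increase the discrepancy, so we may use the theorem in dimension $d$.) The conditioning costs a factor $2$. We find that, with probability at least $1-e^{-\tau}/2$,
\begin{equation}\label{eq:second}
\bigl|\,|\{n\in I:X_n''\in B''\}|-|I|\,\lambda_{d-2^m}(B'')\bigr|\le3\sqrt{N(d+u)}
\end{equation}
for all these $I$ and all grid boxes $B''$.

An arbitrary anchored box lies between two grid boxes whose volumes differ by at most $\sum_{j>2^m}Q_j^{-1}\le1/N$. So \eqref{eq:second} holds for all anchored boxes if we add $1$ on the right. Adding \eqref{eq:first} bounds the local discrepancy of every box $B'\times B''$, and \eqref{eq:blockbound} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:main} to every triple $(a,m,d)$, with $\tau$ replaced by
$$
\tau_{a,m,d}:=\tau+2\log\bigl((a+2)(m+2)(d+2)\bigr).
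$$
The probabilities of failure add up to less than $e^{-\tau}$. Assume that no failure occurs.

Given $N$ and $d$, split $\{0,\dots,N-1\}$ into at most $15$ blocks of each size $16^m\le N$. For these blocks $a<N$, and so $\tau_{a,m,d}\le C(\tau+\sqrt d+\log N)$. With $\delta:=1/(16e_d)\le1/128$ we have $4^m2^{-m/(4e_d)}=(16^m)^{1/2-\delta}$. Summing a geometric series, we obtain
$$
ND_N^*(X^{[d]})\le C(\sqrt d+\tau+\log N)\,N^{1/2-\delta}.
$$
Finally $\log N\le(2/\delta)N^{\delta/2}$, and $2/\delta\le C\log(d+1)\le C\sqrt d$ by \eqref{eq:sizes}. This proves the theorem, with $N^{-1/2-1/(32e_d)}$ as the power of $N$.
\end{proof}

For finite point sets one logarithm can be saved in the usual way.

\begin{corollary}
Let $d\ge2$, let $U_0,\dots,U_{N-1}$ be independent and uniform in $[0,1)$, and let $P$ consist of the points $\bigl((n+U_n)/N,\,X_n^{[d-1]}\bigr)$, $n<N$. Then, almost surely, $D_N^*(P)=O\bigl(N^{-1}(\log N)^{d-1}\bigr)$ with a constant depending only on $d$. Moreover,
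$$
\E\,D_N^*(P)\le C\sqrt{d/N}\;N^{-c/\log(d+1)} .
$$
\end{corollary}

\begin{proof}
The points with first coordinate below $x_1$ are those with $n<M$, for some $M$ with $|M-Nx_1|\le1$. Hence $ND_N^*(P)\le1+\max_{M\le N}MD_M^*(X^{[d-1]})$. The first claim follows from Proposition~\ref{prop:net} and \eqref{eq:lds}. The second follows by integrating the tail bound of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:t0}
For a fixed dimension $d$ we may take $p_1,\dots,p_d$ to be distinct irreducible polynomials, all of degree $e:=8\deg\pi_d$. There are enough of them, since $2^e/(2e)\ge2^{e/8}\ge d$. The proofs for dimension $d$ use only that the $p_j$ are pairwise coprime, that $8\deg\pi_j\le e_j\le e_d$, and that $e_d\le C\log(d+1)$. So they remain valid. The result is a random $(0,d)$-sequence, in a base $16^e$ of size polynomial in $d$, that satisfies Theorems~\ref{thm:var} and~\ref{thm:main} in dimension $d$.
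\end{remark}

\subsection{Lower Bounds and the Classical Scramblings}

The following proposition rests on two well-known arguments, a rank estimate (cf.\ \cite{Alo09,Dic26}) and the pigeonhole principle. We include the short proof for comparison with Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
Let $d\ge2$ and suppose that $k:=\lceil2\log(2N)/\log d\rceil\le\sqrt d$. Every $N$-point set $P\subset[0,1)^d$ satisfies $D_N^*(P)\ge9^{-k}(2N)^{-1/2}$. If $P$ arises from a digital net over $\F_2$ by any scrambling in base $2$, then $D_N^*(P)\ge9^{-k}$.
\end{proposition}

\begin{proof}
For $J\subset\{1,\dots,d\}$ put $\chi_J(x):=\prod_{j\in J}(2\cdot1_{[0,1/2)}(x_j)-1)$. This is a linear combination of indicators of anchored boxes, with coefficients of total modulus $3^{|J|}$. For $J\ne\emptyset$ its integral vanishes, so its average over $P$ has modulus at most $3^{|J|}D_N^*(P)$.

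There are $L\ge(d/k)^k\ge2N$ sets $J$ of size $k$. The Gram matrix of the corresponding $\chi_J$, with respect to the uniform measure on $P$, has trace $L$ and rank at most $N$. So the squares of its entries add up to at least $L^2/N$, and some off-diagonal entry has modulus at least $(2N)^{-1/2}$. That entry is the average of some $\chi_{J\triangle J'}$ with $|J\triangle J'|\le2k$. This gives the first bound.

In a scrambled digital net over $\F_2$, the first digit of each coordinate is an affine function of the index digits. There are only $N<L$ linear forms. Hence for some $J\ne J'$ the linear parts have the same sum over $J$ and over $J'$. Then $\chi_{J\triangle J'}$ is constant on $P$, which gives the second bound.
\end{proof}

\begin{remark}\label{rem:optimal}
Let $d$ be large and $C(\log d)^2\le\log N\le\sqrt d$. Then every $N$-point set has discrepancy at least $N^{-1/2-C/\log d}$, while the layered sequence achieves $N^{-1/2-c/\log d}$ with high probability. So in this range the layered sequence is optimal up to the constant in the exponent.
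\end{remark}

The pigeonhole argument gives nothing for Faure nets, whose base is at least $d$. These nets have $t=0$, and they were the natural candidates for negative dependence. They fail for a subtler reason.

\begin{theorem}\label{thm:faure}
Let $b$ be a prime with $d\le b\le d^2$, let $m=\lfloor(\log d)/200\rfloor-1$, and put $N=b^m$. Let $P$ arise from a digital $(0,m,d)$-net over $\F_b$ by independent uniform scramblings of the coordinates in base $b$. Then, with probability tending to $1$ as $d\to\infty$,
$$
D_N^*(P)\ge N^{-1/2}\,d^{(\log\log d)/500}.
$$
\end{theorem}

\begin{proof}
We use the second moment method with a planted distribution. Put $k:=m+1$, $s:=\sqrt{(\log d)/2}$ and $\beta:=s/\sqrt b$, so that $k\le s^2/100$.

Generate the permutation of the first digit of coordinate $j$ by sorting independent uniform numbers attached to the elements of $\F_b$. Let $A_j$ be the set of elements whose number is below $\frac12$. The $A_j$ are independent uniformly random subsets of $\F_b$. A point has $j$-th coordinate in $[0,|A_j|/b)$ exactly when its unscrambled first digit lies in $A_j$.

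Let $J$ be a set of $k$ coordinates. By the net property, their unscrambled first digits run once through a hyperplane $\sum_{j\in J}c_ja_j=0$ in which all $c_j$ are non-zero. Put $\widehat A(h):=b^{-1}\sum_{a\in A}e^{-2\pi iha/b}$. The anchored box with sides $|A_j|/b$ for $j\in J$, and sides $1$ otherwise, has signed local discrepancy
$$
Y_J=\sum_{h\in\F_b\setminus\{0\}}\;\prod_{j\in J}\widehat A_j(hc_j).
$$

Let $\Prob_J$ be the law under which, for $j\in J$, each $a$ belongs to $A_j$ independently with probability $\frac12(1+\beta\cos(2\pi c_ja/b))$. The other sets keep their law. Under $\Prob_J$, the coefficient $\widehat A_j(hc_j)$ has mean $\beta/4$ for $h=\pm1$ and mean $0$ for the other $h\ne0$. Its variance is at most $1/(4b)=(\beta/4)^2\cdot4/s^2$. Hence $Y_J$ has mean $2(\beta/4)^k$. By the triangle inequality in $L_2$, its standard deviation is at most
$$
(\beta/4)^k\Bigl(2\sqrt{(1+4/s^2)^k-1}+b\,(2/s)^k\Bigr)\le\tfrac12(\beta/4)^k
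$$
for large $d$. Here we used $2\sqrt{e^{1/25}-1}<0.41$ and $b(2/s)^k\to0$. Chebyshev's inequality gives $\Prob_J\bigl(Y_J\ge(\beta/4)^k\bigr)\ge\frac34$.

The density $L_J$ of $\Prob_J$ with respect to the true law is a product of independent factors, one for each $j\in J$. Each factor has mean $1$ and second moment at most $e^{\beta^2b}=\sqrt d$. By the Cauchy--Schwarz inequality, $\E L_JL_{J'}\le d^{|J\cap J'|/2}$.

Fix $k$ disjoint classes of $n_0:=\lceil k\sqrt d\rceil$ coordinates each. Let $\bar L$ be the average of $L_J$ over the sets $J$ that contain one coordinate from each class. Then $\E\bar L^2\le(1+\sqrt d/n_0)^k\le e$. Let $\mathcal E$ be the event that $Y_J\ge(\beta/4)^k$ for one of these $J$. We obtain
$$
\tfrac34\le\E[\bar L\,1_{\mathcal E}]\le\sqrt{e\,\Prob(\mathcal E)},
$$
so $\Prob(\mathcal E)\ge\frac15$.

This experiment can be repeated independently on $\lfloor d/(kn_0)\rfloor\to\infty$ disjoint groups of coordinates. So with probability tending to $1$,
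$$
D_N^*(P)\ge(\beta/4)^k=N^{-1/2}b^{-1/2}(s/4)^k .
$$
Since $(s/4)^k=d^{(1+o(1))(\log\log d)/400}$ and $b\le d^2$, the claim follows.
\end{proof}

\begin{remark}
By \cite[Theorem 3.5]{GPW21}, a sampling scheme that is $e^{\rho d}$-negatively dependent on differences of anchored boxes has discrepancy at most $C\sqrt{(1+\rho)d/N}$ with probability at least $\frac12$. Hence the nets of Theorem~\ref{thm:faure}, taken in random order, do not have this property for any $\rho$ that is polynomial in $d$.
\end{remark}

\section{Future Research}

We do not know whether the layered sequence, or a variant of it, is $\gamma$-negatively dependent with $\gamma=e^{O(d)}$. The Bernstein inequality replaces this property for the star-discrepancy, but it is weaker for sets of very small volume.

The parameters of the construction were chosen for short proofs. For computations it would be important to lower the exponent in $p_j=\pi_j^8$ and the number of layers, and to obtain good numerical constants. It would also be useful to replace the independent keyed scramblings by a family with a short seed, in the spirit of \cite{Suz26b}.

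Proposition~\ref{prop:lower} shows that Theorem~\ref{thm:main} has the right form up to $\log N=\sqrt d$, while the bound \eqref{eq:lds} becomes useful only when $\log N$ is of order $d\log d$. Layering sequences from algebraic function fields might give better bounds between these two ranges. Finally, our construction is random. A deterministic construction of point sets satisfying \eqref{eq:hnww} in time polynomial in $N$ and $d$ remains open.

\end{document}
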